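\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cI}{\mathscr I}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cU}{\mathscr U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
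\newtheorem*{MainThm}{Main Theorem}
\numberwithin{equation}{section}

\title[Fundamental groups of fixed loci]{Fundamental groups of fixed loci of antisymplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14F35, 14P25, 14D20}
\keywords{Hyperk\"ahler manifolds, antisymplectic involutions, fundamental groups, real moduli spaces}

\begin{document}

\begin{abstract}
An ample class of square $2$ on a hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type determines an antisymplectic involution. We compute the fundamental group of every component of its fixed locus, in all dimensions. For the component which is not Fano, the group is $(\ZZ/2)^{21}$ in divisibility $1$ and $(\ZZ/2)^{22}$ in divisibility $2$, with exactly three exceptions. One exception is the Lehn--Lehn--Sorger--van Straten eightfold, where the group is extraspecial of order $2^{23}$. In divisibility $1$ we also show that, up to odd torsion, the higher homotopy groups are $8$-periodic in a range that grows with $n$.
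\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a hyperk\"ahler (HK) manifold of $\mathrm{K3}^{[n]}$-type, and let $\lambda$ be an ample class of square $2$ for the Beauville--Bogomolov--Fujiki form $q_X$. There is a unique involution $\tau$ of $X$ with invariant lattice $\ZZ\lambda\subset H^2(X,\ZZ)$. It is antisymplectic, so its fixed locus is a Lagrangian submanifold \cite{Bea11}. The purpose of this paper is to determine the fundamental groups of the components of this submanifold.

Flapan, Macr\`i, O'Grady and Sacc\`a proved in \cite{FMOS22} that $\Fix(\tau)$ has $\dv(\lambda)$ connected components, where the divisibility $\dv(\lambda)\in\{1,2\}$ is the positive generator of the ideal $(\lambda,H^2(X,\ZZ))$. Divisibility $2$ occurs only when $4\mid n$. In that case they showed that one component $F_-$ is a Fano manifold \cite[Theorem 1.3]{FMOS23}, so it is simply connected. We write $F_+$ for the other component, and for the whole fixed locus in divisibility $1$.

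\subsection{Motivating examples}

Three cases have a classical description.
\begin{itemize}
\item[(a)] If $n=1$, then $X$ is a double plane and $F_+$ is a plane sextic, of genus $10$.
\item[(b)] If $n=2$, one may take for $X$ a double EPW sextic, or the Hilbert square of a general quartic surface. In the second case $F_+$ is the surface of bitangents. It has an \'etale double cover of irregularity $10$ \cite{Wel81}, so its fundamental group is infinite.
\item[(c)] If $n=4$ and $\dv(\lambda)=2$, one may take for $X$ the Lehn--Lehn--Sorger--van Straten (LLSvS) eightfold of a cubic fourfold \cite{LLSvS17}. Then $F_-$ is the cubic, $\lambda|_{F_-}$ is its hyperplane class, and $F_+$ has ample canonical bundle \cite[Example 1.1, Theorems 1.3 and 1.4]{FMOS23}.
\end{itemize}
We know of no earlier computation of $\pi_1(F_+)$ for $n\ge3$. It turns out that these three examples are precisely the exceptions to a uniform answer.

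\subsection{Statement of the main result}

Let $\mathsf H$ be the group generated by $a_1,b_1,\dots,a_{10},b_{10}$ and a central element $z$, with relations
\[
z^3=1,\qquad [a_i,a_j]=[b_i,b_j]=1,\qquad [a_i,b_j]=z^{\delta_{ij}}.
\]
Let $\ZZ/2$ act on $\mathsf H$ by inverting the $a_i$ and the $b_i$.

\begin{MainThm}
Let $(X,\lambda)$ be a polarized HK manifold of $\mathrm{K3}^{[n]}$-type with $q_X(\lambda)=2$. Then
\[
\pi_1(F_+)\cong(\ZZ/2)^{20+\dv(\lambda)},
\]
except in the following three cases.
\begin{itemize}
\item[(a)] If $n=1$, then $\pi_1(F_+)$ is the surface group of genus $10$.
\item[(b)] If $n=2$, then $\pi_1(F_+)\cong\mathsf H\rtimes\ZZ/2$.
\item[(c)] If $n=4$ and $\dv(\lambda)=2$, then $\pi_1(F_+)$ is the extraspecial group $2^{1+22}_-$. It is the central extension of $\lambda^\perp/2\lambda^\perp$ by $\ZZ/2$ whose squaring map is $q_X/2$ modulo $2$.
\end{itemize}
\end{MainThm}

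In divisibility $1$ the computation extends to higher homotopy groups.

\begin{theo}\label{thm:bott}
Assume that $\dv(\lambda)=1$ and $2\le i\le \frac n2-1$. Then the quotient of $\pi_i(\Fix(\tau))$ by its odd torsion subgroup is $\pi_i(BO)^{22}\oplus\pi_i(BU)$, namely:
\[
\begin{array}{c|cccccccc}
i \bmod 8&0&1&2&3&4&5&6&7\\ \hline
&\ZZ^{23}&(\ZZ/2)^{22}&\ZZ\oplus(\ZZ/2)^{22}&0&\ZZ^{23}&0&\ZZ&0
\end{array}
\]
\end{theo}

\subsection{Ideas from the proofs}

The method of \cite{FMOS22} is to degenerate $X$. We instead change the complex structure so that $\tau$ becomes antiholomorphic. This use of hyperk\"ahler rotation is standard; see \cite{FJM19,BFGK25}. It identifies $\Fix(\tau)$ with the real locus of a moduli space of sheaves on a real K3 surface $S$.

In divisibility $1$ the moduli space is $S^{[n]}$, and $\pi_1(F_+)$ is a quotient of a surface braid group. We cut $S^{[n]}(\RR)$ along the locus of real double points, as Kharlamov and R\u asdeaconu do for $n=2$ \cite{KR25}. Case (b) parallels Collino's result for the surface of lines on a cubic threefold \cite{Col82}. As in Beauville's treatment of that surface \cite{Bea13}, the central element is detected by a cup product.

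In divisibility $2$ the moduli space is a relative compactified Jacobian. Its theta divisor, whose stratification is described in \cite{FMOS22}, cuts out a real hypersurface of $F_+$. This hypersurface is generically a circle bundle over $S^{[n-1]}(\RR)$, and we show that its smooth part has finite fundamental group. Since $F_+$ is K\"ahler in the original complex structure, the theorem of Gromov and Arapura--Bressler--Ramachandran on ends of K\"ahler groups forces the hypersurface to carry all of $\pi_1(F_+)$. Monodromy then leaves two possible groups. For $n=4$ we decide between them using the quadric that contains $S\subset\PP^4$.

Theorem~\ref{thm:bott} combines the Main Theorem with Markman's formula for the diagonal \cite{Mar02,Mar07}. Tautological generators were used to study real moduli spaces by Fu \cite{Fu23}.

\subsection{What remains open}

We do not determine the odd torsion in Theorem~\ref{thm:bott}, and we prove no analogue of that theorem in divisibility $2$. The involutions of higher divisibility mentioned in \cite[Section 1.4]{FMOS22} are not treated.

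\section{Real models}\label{sec:real}

In this section we realize $\Fix(\tau)$ as the real locus of a moduli space.

A real structure is an antiholomorphic involution, always denoted by $c$, and $Y(\RR)$ is its fixed locus. Cohomology has coefficients in $\FF_2$ unless others are indicated. We often use general position: the real points of a subvariety of codimension $r$ form a semialgebraic set of real codimension at least $r$.

\subsection{Rotation}

For fixed $n$ and $\dv(\lambda)$, the pairs $(X,\lambda)$ form one deformation class; see \cite[Section 1.3]{FMOS22} and \cite{Apo14}. The involution deforms with the pair. Hence the diffeomorphism type of $(X,\tau)$ depends only on $n$ and $\dv(\lambda)$.

\begin{lemm}\label{lem:rotation}
Let $Y$ be a HK manifold of $\mathrm{K3}^{[n]}$-type with a real structure $c$. Assume that $H^2(Y,\ZZ)^{c}=\ZZ\lambda$ with $q_Y(\lambda)=2$. Then $Y$ has another complex structure of $\mathrm{K3}^{[n]}$-type for which $\pm\lambda$ is ample and $c$ is the associated involution $\tau$.
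\end{lemm}

\begin{proof}
Choose a K\"ahler class negated by $c^*$. Its Ricci-flat metric is $c$-invariant, by uniqueness. Normalize the holomorphic form $\omega_J+i\omega_K$ so that $c^*$ conjugates it. Then $c^*\omega_J=\omega_J$, so $c$ is holomorphic for $J$, and the K\"ahler class $[\omega_J]$ lies in $\RR\lambda$.
\end{proof}

Fix a positive integer $g$ divisible by $4$. In the K3 lattice $U^3\oplus E_8(-1)^2$, with standard bases $e_i,f_i$ of the hyperbolic planes, put
\[
\lambda=e_1+f_1,\qquad h=e_1-f_1+2e_2+\tfrac g2f_2,\qquad D=\tfrac12(\lambda+h).
\]
These classes are integral, $h$ is primitive, and
\[
\lambda^2=2,\qquad h^2=2g-2,\qquad \lambda\cdot h=0,\qquad D\cdot\lambda=1.
\]
Choose a very general $y\in\{\lambda,h\}^\perp\otimes\RR$ with $y^2=h^2$. A K3 surface $(S,J)$ with period $h+iy$ has Picard group $\ZZ\lambda$. It is therefore a double plane $p\colon S\to\PP^2$ branched along a smooth sextic $\Sigma$. The covering involution $c$ acts by $-1$ on $\lambda^\perp$.

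Rotate $J$ to the complex structure whose K\"ahler class is a positive multiple of $h$. The period plane is now spanned by $\lambda$ and $y$. \emph{From now on $S$ carries this complex structure.} Thus $c$ is a real structure, $S(\RR)=\Sigma$ is an orientable surface of genus $10$, and $\Pic(S)$ is generated by an ample real line bundle $L$ of class $h$. We put
\[
W=(S\setminus\Sigma)/c=\PP^2\setminus\Sigma.
\]
By Zariski's theorem, $\pi_1(W)=\ZZ/6$, generated by a meridian of $\Sigma$.

The Hilbert schemes $S^{[n]}$ inherit real structures. So do the moduli spaces $M(0,h,s)$ of stable sheaves with Mukai vector $(0,h,s)$, which are HK manifolds of $\mathrm{K3}^{[g]}$-type. Their points are the rank one torsion-free sheaves of Euler characteristic $s$ on the curves in $|L|$. All these curves are integral.

\begin{prop}\label{prop:models}
If $\dv(\lambda)=1$, then $(X,\tau)$ is diffeomorphic to $(S^{[n]},c)$, for any choice of $g$. If $\dv(\lambda)=2$, then $(X,\tau)$ is diffeomorphic to $(M(0,h,s),c)$, for $g=n$ and any even $s$.
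\end{prop}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$ we have $H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ$. The last summand is generated by half the class of a real divisor, so it is negated by $c^*$. Hence the invariant lattice is $\ZZ\lambda$, and $\lambda$ has divisibility $1$.

For $v=(0,h,s)$, Mukai's isometry $v^\perp\cong H^2(M(v),\ZZ)$ identifies $c^*$ with $(r,x,t)\mapsto(-r,c^*x,-t)$. The invariant lattice is generated by $(0,\lambda,0)$. If $(r,x,t)\in v^\perp$, then $x\cdot\lambda\equiv x\cdot h=rs\equiv0\pmod2$, so the divisibility is $2$. In both cases Lemma~\ref{lem:rotation} applies.
\end{proof}

\subsection{Classes on real loci}\label{subsec:classes}

Let $Y$ be a simply connected manifold with an involution $c$ that has a fixed point. A Real line bundle is a smooth complex line bundle with an antilinear involution lifting $c$. Such bundles are classified by $H^2_{\ZZ/2}(Y,\ZZ(1))$ \cite{Kah87}. Under our assumptions this is the group of $\alpha\in H^2(Y,\ZZ)$ with $c^*\alpha=-\alpha$. Each such $\alpha$ therefore defines a real line bundle on $\Fix(c)$. We denote its first Stiefel--Whitney class by $w(\alpha)$.

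For example, let $\cD$ be the smooth line bundle on $S$ of class $D$. Since $h=D-c^*D$, there is an isomorphism of Real line bundles
\begin{equation}\label{eq:norm}
L\cong\cD\otimes\ov{c^*\cD}.
\end{equation}
In particular, the real line bundle defined by $L$ on $\Sigma$ is trivial.

For a compact polyhedron $Y$, let $\FF_2[Y]$ be the topological group of $0$-cycles modulo $2$. A class $\kappa\in H^j(Y)$ is represented by a map to a topological abelian group of exponent $2$, so it extends additively to $\FF_2[Y]$. Given a continuous family $z\colon T\to\FF_2[Y]$, we write $\kappa(z)\in H^j(T)$ for the pull-back. This slant product is homotopy invariant, natural in $Y$, and additive in $\kappa$ and $z$. It satisfies
\begin{equation}\label{eq:slant}
1(z)=\deg z,\qquad(\kappa\times\kappa')(z\times z')=\kappa(z)\,\kappa'(z').
\end{equation}

In a flat family of finite real subschemes of a real variety $Y$, the real points counted with multiplicity form a continuous family $z$ in $\FF_2[Y(\RR)]$, because non-real points occur in pairs. For the universal family we write $N(\kappa)=\kappa(z)$.

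Finally, put $R_n=S^{[n]}(\RR)$. The tautological bundles $\cO^{[n]}$ and $L^{[n]}$ define real vector bundles on $R_n$, denoted by the same symbols. We set
\[
\delta=w_1(\cO^{[n]})\in H^1(R_n).
\]

\section{Proof of the Main Theorem in divisibility 1}\label{sec:div1}

By Proposition~\ref{prop:models} we must compute $\pi_1(R_n)$ for $n\ge2$. We first find generators, and then treat $n\ge3$ and $n=2$ separately.

\subsection{Braids}

Let $C_n(\Sigma)\subset R_n$ be the space of unordered $n$-tuples of distinct points of $\Sigma$. Its fundamental group is the braid group $B_n(\Sigma)$. On $C_n(\Sigma)$, both $\cO^{[n]}$ and $L^{[n]}$ are the permutation bundle, by \eqref{eq:norm}. In particular $\delta$ restricts to the sign character.

\begin{prop}\label{prop:braids}
The homomorphism $B_n(\Sigma)\to\pi_1(R_n)$ is surjective.
\end{prop}

\begin{proof}
Let $W_j$ be the manifold of $c$-invariant subschemes of $S\setminus\Sigma$ of length $2j$. It contains $C_j(W)$ with complement of codimension at least $2$. Since $\dim W=4$, we have $\pi_1(C_j(W))=\pi_1(W)\wr\mathfrak S_j$. A transposition of two nearby points is a meridian of the non-reduced locus, so it is trivial in $W_j$. Hence $\pi_1(W_j)$ is generated by the loop that moves one conjugate pair along a meridian of $\Sigma$.

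Outside a closed subset of codimension at least $2$, the manifold $R_n$ is the union of the connected open sets
\[
A_j=C_{n-2j}(\Sigma)\times W_j\qquad(0\le j\le n/2)
\]
and of hypersurfaces $E_j$, for $1\le j\le n/2$. A point of $E_j$ consists of one real double point, $n-2j$ further distinct real points, and an element of $W_{j-1}$. The hypersurface $E_j$ is connected, with $A_{j-1}$ on one side and $A_j$ on the other.

Push $E_j$ into $A_j$. The loop that rotates the tangent direction of the double point through $\RR\PP^1$ becomes the meridian generating $\pi_1(W_j)$. Moreover, any loop in $C_{n-2j}(\Sigma)$ can be chosen to avoid the support of the double point. Thus $\pi_1(E_j)\to\pi_1(A_j)$ is surjective. By van Kampen's theorem and induction on $j$, the group $\pi_1(A_0)$ generates $\pi_1(R_n)$.
\end{proof}

Let $\sigma\in\pi_1(R_n)$ be the image of a half twist of two nearby points. Pushing it across $E_1$ turns it into the meridian loop of a conjugate pair.

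\begin{proof}[Proof of the Main Theorem, divisibility $1$ and $n\ge3$]
The group $B_n(\Sigma)$ is generated by the half twists $\sigma_1,\dots,\sigma_{n-1}$ and by braids $\rho_\gamma$ that move the first point along a loop $\gamma$ and commute with $\sigma_2$ \cite{Bel04}.

By scaling, the real Hilbert scheme of three points in a ball of $\CC^2$ is homotopy equivalent to the real punctual Hilbert scheme. The punctual Hilbert scheme of length $3$ is the cone over a twisted cubic \cite{Bri77}. Its real locus is the one-point compactification of an open M\"obius band, that is, $\RR\PP^2$. The conjugate elements $\sigma_i$ and $\sigma_{i+1}$ must have the same image in $\pi_1(\RR\PP^2)=\ZZ/2$. It follows that all the $\sigma_i$ map to $\sigma$, that $\sigma^2=1$, and that $\sigma$ is central in $\pi_1(R_n)$.

The quotient of $B_n(\Sigma)$ by the normal closure of the half twists is $H_1(\Sigma,\ZZ)$. Two nearby points travelling side by side along $\gamma$ give the class $2\gamma$. This braid can be pushed across $E_1$ to a loop in which only a conjugate pair moves. So its image is a power of $\sigma$. Consequently $\pi_1(R_n)/\la\sigma\ra$ is a quotient of $H_1(\Sigma,\FF_2)$, and $|\pi_1(R_n)|\le2^{21}$.

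On the other hand, for $a\in H^1(\Sigma)$ we have
\[
N(a)(\rho_\gamma)=a(\gamma),\qquad N(a)(\sigma)=0,\qquad\delta(\sigma)=1.
\]
These characters map $\pi_1(R_n)$ onto $(\ZZ/2)^{21}$.
\end{proof}

\subsection{The Hilbert square}

Here the relation $\sigma^2=1$ is not available. Let $U\Sigma$ be the unit tangent bundle of $\Sigma$.

\begin{proof}[Proof of the Main Theorem, case \textup{(b)}]
We have $R_2=C_2(\Sigma)\sqcup\PP(T\Sigma)\sqcup W$. Thus $\pi=\pi_1(R_2)$ is the push-out of
\[
B_2(\Sigma)\longleftarrow\pi_1(\PP(T\Sigma))\longrightarrow\ZZ/6=\la\sigma\ra.
\]
Put $\mu=\sigma^2$. The right-hand map restricts to a homomorphism $\phi\colon\pi_1(U\Sigma)\to2\ZZ/6\cong\ZZ/3$ with value $1$ on the fiber.

\emph{Step 1: $\mu$ is central.} Choose a small disc in $\Sigma$ and $20$ disjoint arcs that cut its complement into a disc. Close up each arc by a chord, obtaining simple curves $\alpha_1,\dots,\alpha_{20}$ that form a basis of $H_1(\Sigma,\ZZ)$.

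The homomorphisms $\pi_1(U\Sigma)\to\ZZ/3$ with value $1$ on the fiber form a torsor under $H^1(\Sigma,\ZZ/3)$. The mapping class group acts transitively on them. Indeed, a genus one bounding pair map of class $\gamma$ acts as translation by twice the Poincar\'e dual of $\pm\gamma$, by the usual rules for winding numbers \cite{HJ89}. After applying a diffeomorphism to our curves, we may therefore assume that $\phi$ is non-zero on the tangent lift of every $\alpha_i$.

Place the two points on $\alpha_i$, and let $x_i$ be the braid in which each point moves forward along $\alpha_i$ to the position of the other. Up to powers of $\sigma$ on both sides, $x_i$ moves a single point around $\alpha_i$. Hence $\sigma$ and the $x_i$ generate $B_2(\Sigma)$. In $x_i^2$ both points travel once around $\alpha_i$, so $x_i^2$ is homotopic to the tangent lift of $\alpha_i$. Thus $x_i^2=\mu^{\pm1}$ in $\pi$, and $\mu$ commutes with all the generators.

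\emph{Step 2: the extension.} Let $K\subset\pi$ be the kernel of $\delta$. It is the fundamental group of the manifold $\wt R$ obtained by gluing $\Sigma^2\setminus\Delta_\Sigma$ and $S\setminus\Sigma$ along $U\Sigma$, where $\Delta_\Sigma$ is the diagonal. Killing $\mu$ in the push-out shows that $K/\la\mu\ra$ is the quotient of $\pi_1(\Sigma)^2$ by the normal closure of the diagonal subgroup. The difference map identifies this quotient with $H=H_1(\Sigma,\ZZ)$.

Let $\theta\in H^2(H,\FF_3)$ be the intersection form. Its pull-back to $\Sigma^2$ by the difference map is
\[
9(\pt\times1+1\times\pt)+[\Delta_\Sigma].
\]
Hence $\theta$ vanishes on $\Sigma^2\setminus\Delta_\Sigma$. It also vanishes on $S\setminus\Sigma$, whose fundamental group maps trivially to $H$. The group $H^1(U\Sigma,\FF_3)$ is spanned by $H^1(\Sigma,\FF_3)$ and $\phi$, and these classes extend to one or the other piece. By Mayer--Vietoris, $\theta$ vanishes on $\wt R$, hence in $H^2(K,\FF_3)$.

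The five-term exact sequence now shows that $\mu$ has order $3$, and that the central extension $K$ of $H$ has class $\pm\theta$. So $K\cong\mathsf H$. The element $\sigma^3$ has order $2$, lies outside $K$, and acts by $-1$ on $H$. Since $2$ is invertible modulo $3$, we may multiply the $a_i$ and $b_i$ by powers of $\mu$ so that $\sigma^3$ inverts them.
\end{proof}

The following test surface will be used twice.

\begin{lemm}\label{lem:T}
There are a closed surface $T_0$ and a map $T_0\to C_2(\Sigma)$, whose configurations all avoid some open subset of $\Sigma$, such that $\delta|_{T_0}=w_1(T_0)$ and $\delta^2|_{T_0}\neq0$.
\end{lemm}

\begin{proof}
Let $\alpha,\beta\subset\Sigma$ be simple closed curves meeting transversally in one point $x$. Remove from $\alpha\times\beta$ a small disc around $(x,x)$. The rest maps to $C_2(\Sigma)$, with boundary the square of a half twist. Cap it off by a M\"obius band whose core is the half twist. The resulting surface $T_0$ has Euler characteristic $-1$, so $w_1(T_0)^2\ne0$. Both $\delta$ and $w_1(T_0)$ vanish on the punctured torus and are non-zero on the core.
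\end{proof}

\section{Divisibility 2}\label{sec:div2}

In this section $4\mid n$, $g=n$ and $M=M(0,h,0)$, so that $M(\RR)=F_+\sqcup F_-$. Put $\pi=\pi_1(F_+)$ and $\Lambda=\lambda^\perp\subset H^2(M,\ZZ)$. The even lattice $\Lambda$ has rank $22$, contains $U^2$, and has odd discriminant $n-1$. Hence $\bar q=q_M/2$ is a non-degenerate quadratic form on $\ov\Lambda=\Lambda/2\Lambda$. Our goal is the following result, which contains the Main Theorem for $n\ge8$.

\begin{prop}\label{prop:two}
The group $\pi$ is either $\ov\Lambda$, or the central extension of $\ov\Lambda$ by $\ZZ/2$ with squaring map $\bar q$. If $n\ge8$, then $\pi\cong\ov\Lambda$.
\end{prop}

\subsection{The real theta divisor}

Let $\Delta(k)=\{E\in M: h^0(E)=k\}$. By \cite[Lemma 3.15]{FMOS22}, if $\Delta(k)$ is non-empty then it is a Grassmannian bundle, with fiber $\mathrm{Gr}(k,2k)$, over a smooth variety of dimension $2n-2k^2$. So it is smooth of codimension $k^2$. The union $\Delta$ of the strata with $k\ge1$ is the theta divisor. We put
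\[
V=\Delta(1)(\RR).
\]

Let $S^{[n-1]}_\circ$ be the open set of subschemes $Z$ with $h^0(I_Z\otimes L)=2$. On it we have the rank $2$ bundle
\[
\cU=\ker\big(H^0(S,L)\otimes\cO\longrightarrow L^{[n-1]}\big).
\]

\begin{lemm}\label{lem:bundle}
The complement of $S^{[n-1]}_\circ$ has codimension at least $3$, and $\Delta(1)\cong\PP(\cU)$ as real varieties.
\end{lemm}

\begin{proof}
Consider pairs $(Z,C)$ with $Z\in S^{[n-1]}$ and $Z\subset C\in|L|$. Send such a pair to $E=I_{Z/C}\otimes L\in M$. Then $h^0(E)=h^0(I_Z\otimes L)-1$. Since $\omega_C=L|_C$, the fiber over $E\in\Delta(k)$ is $\PP(\Hom(E,\omega_C))\cong\PP^{k-1}$.

The locus where $h^0(I_Z\otimes L)=k+1$ therefore has dimension at most $(2n-k^2)+(k-1)-k$. Its codimension is at least $k^2-1$. For $k=1$ we obtain a bijective real morphism $\PP(\cU)\to\Delta(1)$ between smooth varieties, which is an isomorphism.
\end{proof}

Write $R_\circ=S^{[n-1]}_\circ(\RR)$. Since $n-1\ge3$, Section~\ref{sec:div1} gives
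\[
\pi_1(R_\circ)=\pi_1(R_{n-1})=(\ZZ/2)^{21}.
\]
The manifold $V$ is an $\RR\PP^1$-bundle over $R_\circ$, so it is connected. Let $\mu\in\pi_1(V)$ be the class of the fiber. Then $\pi_1(V)/\la\mu\ra=(\ZZ/2)^{21}$.

We have $w_1(\cU)=\delta$, as can be checked on braids by Proposition~\ref{prop:braids}. Therefore
\begin{equation}\label{eq:invert}
t\mu t^{-1}=\mu^{(-1)^{\delta(t)}}\qquad\text{for all }t\in\pi_1(V).
\end{equation}
By adjunction, the normal bundle of $\Delta(1)$ is the relative canonical bundle of $\PP(\cU)$. So the normal bundle of $V$ has $w_1=\delta\ne0$, that is, $V$ is one-sided. Equivalently,
\begin{equation}\label{eq:nonzero}
w([\Delta])|_V\ne0.
\end{equation}
Since $F_-$ is simply connected, it follows that $V\subset F_+$.

\begin{lemm}\label{lem:finite}
The element $\mu$ has finite order. If $n\ge8$, then $\mu^{2e}=1$ for some odd integer $e$.
\end{lemm}

\begin{proof}
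The connecting map $\pi_2(R_\circ)\to\pi_1(\RR\PP^1)=\ZZ$ sends a sphere to twice the Euler number of $\cU$ on it. Suppose that $\mu$ has infinite order. Then the classifying map $R_\circ\to BO(2)$ of $\cU$ is zero on $\pi_2$. As $\pi_j(BO(2))=0$ for $j\ge3$, this map factors through the classifying space of $G=\pi_1(R_\circ)$.

The Euler class of $\cU$ then comes from $H^2(G,\ZZ_\delta)$, where $G$ acts on $\ZZ_\delta$ through $\delta$. This group is killed by $2$, because a central element of $G$ acts by $-1$. So the Euler class is the twisted Bockstein of some $a\in H^1(G)$, and
\[
w_2(\cU)=a^2+\delta a.
\]
Map $T_0$ to $R_{n-1}$ by adding $n-3$ fixed points to the configurations of Lemma~\ref{lem:T}, and perturb the map into $R_\circ$. By Wu's formula, $a^2+\delta a=0$ on $T_0$. But the total Stiefel--Whitney class of $L^{[n-1]}$ on $T_0$ is $1+\delta$. Hence $w_2(\cU)=\delta^2\ne0$ on $T_0$, a contradiction.

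Now let $n\ge8$. Fix a non-real point $x\in S$ and a set $Z_0$ of $n-5$ real points. The subschemes $\xi\sqcup c(\xi)\sqcup Z_0$, with $\xi$ of length $2$ supported at $x$, form a sphere $\PP(T_xS)\subset R_{n-1}$. On it, $L^{[n-1]}$ is the sum of a trivial bundle and a complex line bundle of degree $\pm1$. After perturbation we obtain a sphere in $R_\circ$ on which $\cU$ has odd Euler number $e$.
\end{proof}

\subsection{Ends}

We use the following theorem of Gromov \cite{Gro89} and Arapura--Bressler--Ramachandran \cite{ABR92}; see also \cite[Chapter 4]{ABC96}. \emph{The fundamental group of a compact K\"ahler manifold has at most one end.} In particular, it is not an amalgam $A*_CA'$ with $C$ finite and $A\ne C\ne A'$.

\begin{prop}\label{prop:onto}
The homomorphism $\pi_1(V)\to\pi$ is surjective.
\end{prop}

\begin{proof}
Let $F'$ be the complement in $F_+$ of the strata $\Delta(k)$ with $k\ge2$. They have codimension at least $4$, so $\pi_1(F')=\pi$. The hypersurface $V$ is closed in $F'$. Let $V'$ be a tubular neighborhood of it. Since $V$ is connected and one-sided, $V'\setminus V$ and $F'\setminus V$ are connected.

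Let $A$, $C$ and $A'$ be the images in $\pi$ of the fundamental groups of $F'\setminus V$, $V'\setminus V$ and $V'$. By van Kampen's theorem, $\pi=A*_CA'$. The group $A'$, and hence $C$, is finite by Lemma~\ref{lem:finite}. The character $w([\Delta])$ vanishes on $C$, but not on $A'$ by \eqref{eq:nonzero}. So $C\ne A'$.

Since $F_+$ is diffeomorphic to a smooth projective variety, we must have $A=C$. Thus $\pi=A'$.
\end{proof}

\subsection{Monodromy}

Let $\Gamma$ be the group of isometries of $\Lambda$ induced by diffeomorphisms of $X$ that commute with $\tau$. Such diffeomorphisms preserve $F_+$, the only component that is not simply connected.

\begin{lemm}\label{lem:monodromy}
The group $\Gamma$ acts irreducibly on $\ov\Lambda$, and $\bar q$ is the only non-zero invariant quadratic form.
\end{lemm}

\begin{proof}
Reflections in classes of square $-2$ are monodromy operators, and a monodromy operator fixing an ample class comes from a polarized family \cite[Theorem 9.1, Corollary 7.4]{Mar11}. The involution extends to such a family. So $\Gamma$ contains the reflections in all $(-2)$-vectors of $\Lambda$.

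Let $\bar x\in\ov\Lambda$ satisfy $\bar q(\bar x)=1$. Since $\Lambda$ contains $U$ and has odd discriminant, $\bar x$ has a lift $x$ with $(x,\Lambda)=\ZZ$. By Eichler's criterion, an isometry of $\Lambda$ takes $x$ to $e+kf\in U$, with $k$ odd. This is congruent to $e-f$ modulo $2$, so $\bar x$ lifts to a $(-2)$-vector.

The image of $\Gamma$ thus contains all orthogonal transvections. In dimension $22$ these generate $O(\ov\Lambda,\bar q)$. By Witt's theorem, this group has two orbits of non-zero vectors, distinguished by $\bar q$. Each orbit spans $\ov\Lambda$, and the indicator function of $\ov\Lambda\setminus\{0\}$ is not quadratic. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The homomorphism $w\colon\ov\Lambda\to H^1(F_+)$ of Section~\ref{subsec:classes} is compatible with diffeomorphisms commuting with $\tau$. It is non-zero by \eqref{eq:nonzero}, so it is injective by Lemma~\ref{lem:monodromy}.

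Denote again by $\mu$ the image of $\mu$ in $\pi$. By Proposition~\ref{prop:onto}, the subgroup $\la\mu\ra$ is normal and $\pi/\la\mu\ra$ is a quotient of $(\ZZ/2)^{21}$. Hence $\dim H^1(F_+)\le22$, and $w$ is an isomorphism. Dualizing it gives a surjection
\[
\pi\longrightarrow\ov\Lambda^\vee\cong\ov\Lambda.
\]
Its kernel $\Phi$ is a characteristic subgroup. It lies in $\la\mu\ra$ and contains $\mu^2$. It does not contain $\mu$, since it has index $2^{22}$. So $\Phi=\la\mu^2\ra$.

By \eqref{eq:invert}, the centralizer of $\Phi$ has index at most $2$ in $\pi$. It is characteristic, so it defines a $\Gamma$-invariant element of $H^1(F_+)=\ov\Lambda$. This element is zero by irreducibility, so $\Phi$ is central. But by \eqref{eq:invert} some element inverts $\mu$. Therefore $\mu^4=1$ and $|\Phi|\le2$.

If $\Phi\ne1$, squaring defines an invariant quadratic form $\ov\Lambda\to\Phi=\FF_2$. It is non-zero on the image of $\mu$, so it equals $\bar q$. If $n\ge8$, then $\mu^4=1$ and Lemma~\ref{lem:finite} give $\mu^2=1$, so $\Phi=1$.
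\end{proof}

\section{The LLSvS eightfold}\label{sec:LLSvS}

In this section $g=n=4$. The lattice $\Lambda$ has discriminant $3$, so $\bar q$ has Arf invariant $1$. In view of Proposition~\ref{prop:two}, the following statement completes the proof of the Main Theorem.

\begin{prop}\label{prop:nonabelian}
For $n=4$, the group $\pi_1(F_+)$ is not an elementary abelian $2$-group.
\end{prop}

We will find a non-trivial quadratic relation among classes of degree one, on a space fibered over $F_+$. The relation holds because the real points of a curve in $|L|$ lie on a round sphere.

\subsection{The quadric}

The line bundle $L$ embeds $S$ in $\PP^4$ as the intersection of a unique quadric $Q$ with a cubic. The quadric is real. It is smooth, since a plane in $Q$ would cut out a curve of degree $3$ on $S$.

\begin{lemm}\label{lem:sphere}
The quadric $Q$ has signature $(4,1)$. Thus $Q(\RR)$ is a sphere $S^3$.
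\end{lemm}

\begin{proof}
It suffices to show that no real line of $Q$ passes through a point of $\Sigma$. The pairs $(x,\ell)$ with $x\in S$ and $x\in\ell\subset Q$ form the bundle $\PP(A)\to S$, where $A$ is the restriction of the spinor bundle \cite{Ott88}. It has rank $2$, $c_1=-h$, $c_2=3$ and no sections, so it is stable. Its Mukai vector has square $-2$, so it is the only stable bundle with these invariants \cite{Muk87}.

As $A$ is simple and $\Pic(S)$ is torsion-free, $\PP(A)$ has no non-trivial automorphism over $S$. Hence $c$ has only one antiholomorphic lift to $\PP(A)$. We construct one without fixed points.

On the double plane $(S,J)$, the bundle $p^*T_{\PP^2}$ has $c_1=3\lambda$ and $4c_2-c_1^2=6$. It is stable, because
\[
H^0(p^*T_{\PP^2}(-2))=H^0(T_{\PP^2}(-2))\oplus H^0(T_{\PP^2}(-5))=0.
\]
By \cite{Don85} it has a Hermite--Einstein metric, unique up to scale. The induced anti-self-dual connection on the $S^2$-bundle $\PP(p^*T_{\PP^2})$ is irreducible. It is preserved by the natural lift $\tilde c$ of $c$, which is the identity over $\Sigma$.

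This connection defines a holomorphic $\PP^1$-bundle for the rotated complex structure as well. Since $\lambda\equiv h\pmod2$, it is the projectivization of a stable bundle with $c_1=-h$ and $4c_2-c_1^2=6$. So it is $\PP(A)$. The composition of $\tilde c$ with the fiberwise antipodal map is an antiholomorphic lift of $c$ without fixed points.
\end{proof}

\subsection{Secant lines}

Let $\varepsilon=w_1^2+w_2$, where the $w_i$ are the classes of the tautological rank $2$ bundle on the Grassmannian of lines in $\RR\PP^4$. For a smooth real surface $Y\subset\PP^4$, we also write $\varepsilon$ for the pull-back to $Y^{[2]}(\RR)$.

Let $Z\subset Y$ be a curvilinear real subscheme of length $d$. Its subschemes of length $2$ are parametrized by a finite scheme of length $\binom d2$, which is flat in families. Indeed, locally on the base $Z$ embeds in $\mathbb A^1$, and this is the scheme of monic quadratic factors of a monic polynomial. We obtain a cycle
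\[
s(Z)\in\FF_2[Y^{[2]}(\RR)]
\]
that depends continuously on $Z$. Its image in the Grassmannian depends only on $Z\subset\PP^4$, and not on $Y$.

Fix a basis $a_1,\dots,a_{20}$ of $H^1(\Sigma)$.

\begin{lemm}\label{lem:secant}
There is a non-zero homogeneous quadratic polynomial $P$ over $\FF_2$ with the following property. Let $d$ be odd, let $Z\colon T\to Y^{[d]}(\RR)$ be a family of curvilinear subschemes, and let $z$ be its cycle of real points.
\begin{itemize}
\item[(i)] If $Y$ is a quadric surface with $Y(\RR)\cong S^2$, then $\varepsilon(s(Z))=0$.
\item[(ii)] If $Y=S$, then $\varepsilon(s(Z))=P(a_1(z),\dots,a_{20}(z))$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $Y_0=Y(\RR)$, and let $\Theta$ be $\Sym^2Y_0$ with the diagonal collapsed to a point. It is also the quotient of $Y^{[2]}(\RR)$ by the closure of the set of conjugate pairs. This closure is a manifold with boundary $\PP(TY_0)$.

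\emph{Step 1: $\varepsilon$ is pulled back from $\Theta$.} We must show that $\varepsilon$ vanishes on the set of conjugate pairs.

In case (i), the line through a conjugate pair lies in $\RR\PP^3$ and misses the center of the sphere. Projection from the center embeds the tautological bundle in a trivial bundle of rank $3$. So $w_1^2+w_2=0$.

In case (ii), we compute with $L^{[2]}$ on $W$. Let $\ell\in H^2(W)$ be the restriction of the class of a line in $\PP^2$. The class $w_1(L^{[2]})$ is that of the double cover $S\setminus\Sigma\to W$. The corresponding real line bundle has complexification $\cO_{\PP^2}(3)|_W$, so $w_1^2=\ell$. Let $u$ be a generic smooth section of $\cD$. By \eqref{eq:norm}, $u\otimes\ov{c^*u}$ defines a section of $L^{[2]}|_W$, whose zero locus is the image of that of $u$. So $w_2=p_*D=(D\cdot\lambda)\ell=\ell$, and $\varepsilon|_W=0$.

\emph{Step 2: the classes $N(a)N(b)$, for $a,b\in H^1(Y_0)$, and $N(\pt)$ span $H^2(\Theta)$.} They are defined on $\Theta$ through the map $\{x,y\}\mapsto x+y\in\FF_2[Y_0]$. By \cite{Mac62} their pull-backs span $H^2(\Sym^2Y_0)$. The kernel of this pull-back is a quotient of $H^1(Y_0)$. It contains the classes $N(a)^2$, because $H_1(\Sym^2Y_0,\ZZ)$ is torsion-free. Since $H_1(\Theta,\ZZ)=H_1(Y_0,\ZZ)/2$, the map $a\mapsto N(a)^2$ is injective. So these classes fill the kernel.

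Consequently, on $Y^{[2]}(\RR)$ we can write
\begin{equation}\label{eq:eps}
\varepsilon=P(N(a_1),\dots,N(a_{20}))+m\,N(\pt),\qquad m\in\FF_2,
\end{equation}
with no term $P$ in case (i).

\emph{Step 3: transfer.} Define $t\colon\Theta\to\FF_2[Y_0^2]$ by $\{x,y\}\mapsto(x,y)+(y,x)$. For a cycle $z$ on $Y_0$, put $z^{\flat}=z\times z+\mathrm{diag}_*z$. By \eqref{eq:slant},
\begin{align*}
(a\times b+ab\times1)(z^\flat)&=a(z)\,b(z)+\deg z\cdot(ab)(z),\\
(\pt\times1)(z^\flat)&=(\deg z+1)\,\pt(z).
\end{align*}
Since $t(\{x,y\})=(x+y)^\flat$, we get $N(a)N(b)=(a\times b+ab\times1)(t)$ and $N(\pt)=(\pt\times1)(t)$.

If distinct real points $x,y$ have multiplicities $m_x,m_y$ in $Z$, then $\{x,y\}$ has multiplicity $m_xm_y$ in $s(Z)$. So the additive extension of $t$ sends $s(Z)$ to $z^\flat$. As $\deg z=d=1$ in $\FF_2$, we find
\[
\big(N(a)N(b)\big)(s(Z))=a(z)\,b(z)+(ab)(z),\qquad N(\pt)(s(Z))=0.
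\]
This proves (i).

\emph{Step 4: the polynomial $P$ for $Y=S$.} It remains to show that $P\ne0$, and that the cup product $P(a_1,\dots,a_{20})\in H^2(\Sigma)$ vanishes.

On $C_2(\Sigma)$ we have $\varepsilon=\delta^2$. On the surface $T_0$ of Lemma~\ref{lem:T} this class is non-zero, while $N(\pt)$ is zero. So $P\ne0$.

On $\Sigma^2\setminus\Delta_\Sigma$ the class $\varepsilon$ vanishes. Hence the right-hand side of \eqref{eq:eps} pulls back to $0$ or $[\Delta_\Sigma]$ on $\Sigma^2$. Compare components in $H^1\otimes H^1$, using a symplectic basis $a_i',b_i'$. Modulo squares, $P$ is then $0$ or $\sum_{i=1}^{10}a_i'b_i'$. Squares vanish in $H^2(\Sigma)$ and $10$ is even, so the cup product is zero.
\end{proof}

\subsection{The quadratic relation}

We now use the model $M=M(0,h,-10)$. Let $\cC^{[d]}$ be the relative Hilbert scheme of pairs $(C,Z)$, with $C\in|L|$ and $Z\subset C$ of length $d$. The Abel map
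\[
\cC^{[7]}\longrightarrow M,\qquad(C,Z)\longmapsto I_{Z/C},
\]
is a $\PP^3$-bundle, because the curves are integral and Gorenstein of genus $4$, and $7>2\cdot4-2$ \cite{AK80}. Let $\eta$ denote the pull-back of the generator of $H^1(|L|(\RR))$.

The manifold $\cC^{[1]}(\RR)$ is an $\RR\PP^3$-bundle over $\Sigma$, on which $a_1,\dots,a_{20},\eta$ are linearly independent. By Lemma~\ref{lem:sphere} there is a real hyperplane $H_\infty$ disjoint from $Q(\RR)$. The map
\[
\cC^{[1]}(\RR)\longrightarrow\cC^{[7]}(\RR),\qquad(C,x)\longmapsto(C,\,x\sqcup(C\cap H_\infty)),
\]
pulls $N(a_i)$ back to $a_i$. Let $\cP$ be the component of $\cC^{[7]}(\RR)$ containing its image. Then $N(a_1),\dots,N(a_{20}),\eta$ are independent in $H^1(\cP)$. Now $\cP$ is an $\RR\PP^3$-bundle over a component of $M(\RR)$. This component cannot be simply connected, so it is $F_+$. Let $\wt\cP\to\cP$ be the double cover defined by $\eta$.

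\begin{lemm}\label{lem:relation}
We have $P(N(a_1),\dots,N(a_{20}))=0$ in $H^2(\wt\cP)$.
\end{lemm}

\begin{proof}
It suffices to check this on every closed surface $T\to\wt\cP$. We first show that two subsets of the $11$-dimensional manifold $\cP$ have dimension at most $8$.

The first is the set where $Z$ is not curvilinear. Then $C$ is singular, so it moves in dimension at most $3$. The punctual Hilbert scheme of length $l$ of a smooth surface is irreducible of dimension $l-1$, with curvilinear general member \cite{Bri77}. So for fixed $C$, the scheme $Z$ moves in dimension at most $5$.

The second is the set where the hyperplane spanned by $C$ is tangent to $Q$. Such a hyperplane meets $Q(\RR)$ in a single point $x$. Since $Z$ has odd length it has a real point, so $x\in Z\cap\Sigma$. This gives at most $2+6$ parameters.

We may therefore assume that $T$ avoids both sets. For $t\in T$, the hyperplane $H_t$ spanned by $C_t$ then cuts $Q(\RR)$ in a $2$-sphere. These hyperplanes can be co-oriented continuously, since $\eta|_T=0$.

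The co-oriented hyperplanes of this kind form the homogeneous space $SO^0(4,1)/SO^0(3,1)$, which is homotopy equivalent to $S^3$. So the map $t\mapsto H_t$ is null-homotopic. It lifts to a null-homotopic map $t\mapsto g_t\in SO^0(4,1)$ with $H_t=g_tH_0$, for a fixed hyperplane $H_0$.

The subschemes $Z'_t=g_t^{-1}Z_t$ lie on the quadric surface $Q\cap H_0$. The cycles of secant lines of $Z$ and $Z'$ are homotopic. By Lemma~\ref{lem:secant},
\[
P(a_1(z),\dots,a_{20}(z))=\varepsilon(s(Z))=\varepsilon(s(Z'))=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonabelian}]
Suppose that $\pi=\pi_1(F_+)$ is elementary abelian. We claim that $\pi_1(\cP)\to\pi$ is an isomorphism.

For a smooth involution $\tau$ of a closed manifold $X$ whose fixed locus has half the dimension, Arnold's lemma states that $\int_Xx\cdot\tau^*x=\int_{\Fix(\tau)}x$ for all classes $x$ modulo $2$ of middle degree; see \cite[Chapter VII, Section 7]{Bre72}. Take $x=\lambda^4$. We have $\int_X\lambda^8=105\cdot2^4$, and $\int_{F_-}\lambda^4=3$ because $F_-$ is a cubic. So $\int_{F_+}\lambda^4$ is odd.

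It follows that $\lambda$ modulo $2$ is not a sum $\sum u_iv_i$ of products of classes in $H^1(F_+)$. Otherwise $\lambda^4=\sum u_i^4v_i^4$ would be the reduction of a torsion class in $H^8(F_+,\ZZ)=\ZZ$, hence zero. Since $H^*(\pi)$ is generated in degree one, Hopf's exact sequence
\[
0\to H^2(\pi)\to H^2(F_+)\to\Hom(\pi_2(F_+),\FF_2)
\]
shows that $\lambda$ is odd on some sphere in $F_+$.

On the other hand, since $\lambda\cdot h=0$, the pull-back of $\lambda$ to $\cC^{[7]}$ is, up to sign, the symmetrization of $\lambda\in H^2(S,\ZZ)$. As $\lambda=D+c^*D$, this pull-back has the form $y+c^*y$. So it is divisible by $2$ on $\cP$, and $\pi_2(\cP)\to\pi_2(F_+)$ is not surjective. Hence $\pi_2(F_+)\to\pi_1(\RR\PP^3)=\ZZ/2$ is surjective, which proves the claim.

Thus $\pi_1(\wt\cP)$ is elementary abelian, and the $N(a_i)$ are independent characters of it. Its cohomology is a polynomial ring, which injects into $H^*(\wt\cP)$ in degree $2$. Since $P\ne0$, this contradicts Lemma~\ref{lem:relation}.
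\end{proof}

\section{Higher homotopy groups in divisibility 1}\label{sec:bott}

In this section we prove Theorem~\ref{thm:bott}, by comparing $R_n$ with a classifying space. We put $X=S^{[n]}$ and $G=\la c\ra$.

\subsection{The classifying map}

Complete $h$ to a basis $h,D_1,\dots,D_{20}$ of $\lambda^\perp\subset H^2(S,\ZZ)$. The topological K-group $K(S)$ has a basis $x_1,\dots,x_{24}$ consisting of a real point, the trivial bundle, the Real line bundles of classes $D_i$, and finally $\cD$ and $\ov{c^*\cD}$. The involution $x\mapsto\ov{c^*x}$ fixes the first $22$ elements and exchanges the last two.

Let $\cI$ be the universal ideal sheaf on $S\times X$, and let $V_i\in K(X)$ be the push-forward of $x_i\cdot\cI$. The classes $V_1,\dots,V_{22}$ lift to Real K-theory \cite{Ati66}, the determinant of $V_1$ is trivial, and $V_{24}=\ov{c^*V_{23}}$. So the $V_i$ are classified by a $G$-map
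\[
f\colon X\longrightarrow\BB=BSU\times BU^{21}\times(BU\times BU).
\]
Here $G$ acts by complex conjugation on all factors and also exchanges the last two. On fixed loci we obtain
\[
f_\RR\colon R_n\longrightarrow B=BSO\times BO^{21}\times BU.
\]

\begin{lemm}\label{lem:section}
The map $f^*\colon H^*(\BB)\to H^*(X)$ has a $G$-equivariant linear section. It is an isomorphism in degrees at most $n$.
\end{lemm}

\begin{proof}
By \cite[Theorem 1]{Mar02}, the class of the diagonal of $X$ is $c_{2n}(-\mathscr E)$, where $\mathscr E\in K(X\times X)$ is the relative Ext complex of the two universal sheaves. By the K\"unneth formula, $\mathscr E=\sum m_{ij}V_i^\vee\boxtimes V_j$. Here $(m_{ij})$ is the matrix of the Euler pairing in the basis dual to the $x_i$. It is unchanged when the last two indices are exchanged.

The same expression in the universal classes defines a $G$-invariant class $\gamma\in H^{4n}(\BB\times\BB)$ whose pull-back is the diagonal. Then $\alpha\mapsto\int_X\alpha\cdot(f\times1)^*\gamma$ is the required section. With integer coefficients this argument, which is that of \cite{Mar07}, also shows that $H^*(X,\ZZ)$ is torsion-free and concentrated in even degrees.

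G\"ottsche's formula \cite{Got90} reads
\[
\sum_{n,k}b_{2k}(S^{[n]})\,t^kq^n=\prod_{m\ge1}\frac1{(1-t^{m-1}q^m)(1-t^mq^m)^{22}(1-t^{m+1}q^m)}.
\]
Apart from the factor $1-q$, each monomial $t^jq^m$ on the right has $m\le2j$. So for $2k\le n$, the number $b_{2k}(X)$ is the coefficient of $t^k$ in $(1-t)\prod_{j\ge1}(1-t^j)^{-24}$. This coefficient is $b_{2k}(\BB)$.
\end{proof}

\subsection{Passing to fixed points}

\begin{prop}\label{prop:mod2}
The map $f_\RR^*\colon H^k(B)\to H^k(R_n)$ is surjective for all $k$, and injective for $k\le n/2$.
\end{prop}

\begin{proof}
Write $H^*(BG)=\FF_2[u]$. The group $G$ permutes the monomials in Chern classes, which form a basis of $H^*(\BB)$. The fixed monomials of degree $2k$ correspond to the monomial basis of $H^k(B)$: replace each $w_j$ by $c_j$, and each $c_j$ of the factor $BU$ by $c_j\times c_j$. Denote the resulting linear injection by $\alpha\mapsto\alpha_\CC$.

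For $\alpha\in H^k(B)$, the class $\alpha_\CC$ extends to an equivariant class $\hat\alpha\in H^{2k}_G(\BB)$ with
\begin{equation}\label{eq:steenrod}
\hat\alpha|_{B\times BG}=\sum_j\Sq^j(\alpha)\,u^{k-j}.
\end{equation}
It suffices to check this on multiplicative generators. For $c_j\times c_j$ it is Steenrod's construction. For the other generators, use the equivariant Chern classes of \cite{Kah87} and the splitting principle: the first class of a Real line bundle restricts to $w_1^2+w_1u$. (Compare \cite{FP06}.) Classes of the form $y+c^*y$ extend by transfer. So every invariant class of $\BB$ extends equivariantly.

By Lemma~\ref{lem:section}, every invariant class of $X$ is the pull-back of an invariant class of $\BB$. The term $E_2=H^*(G,H^*(X))$ of the Borel spectral sequence is generated over $\FF_2[u]$ by the invariant classes. Hence this spectral sequence degenerates, and $H^*_G(\BB)\to H^*_G(X)$ is surjective. The localization theorem gives $H^*_G(X)[u^{-1}]=H^*(R_n)[u^{\pm1}]$, so $f_\RR^*$ is surjective.

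Now let $2k\le n$ and $f_\RR^*\alpha=0$. By \eqref{eq:steenrod} and localization, $f^*\hat\alpha$ is killed by a power of $u$. By degeneration, $f^*\alpha_\CC$ then has the form $y+c^*y$. The same holds for $\alpha_\CC$, because $f^*$ is an isomorphism in degree $2k$. A sum of fixed monomials has this form only if it is zero. So $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bott}]
We may assume that $n\ge6$. Both $\pi_1(R_n)$ and $\pi_1(B)$ are $(\ZZ/2)^{21}$, and $f_\RR^*$ is bijective on $H^1$. So $f_\RR$ induces an isomorphism of fundamental groups.

Regard $f_\RR$ as an inclusion. Proposition~\ref{prop:mod2} gives $H_k(B,R_n;\FF_2)=0$ for $k\le n/2$. The group algebra over $\FF_2$ of a finite $2$-group is an iterated extension of trivial modules. Hence the same vanishing holds for the pair of universal covers. The integral homology groups of that pair are finitely generated, so they are finite of odd order in these degrees.

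By the relative Hurewicz theorem localized at $2$, we get $\pi_k(B,R_n)\otimes\ZZ_{(2)}=0$ for $2\le k\le n/2$. Therefore
\[
\pi_i(R_n)\otimes\ZZ_{(2)}\cong\pi_i(B)\otimes\ZZ_{(2)}\qquad\text{for }2\le i\le\tfrac n2-1.
\]
These homotopy groups are finitely generated, and $\pi_i(B)=\pi_i(BO)^{22}\oplus\pi_i(BU)$. The theorem follows from Proposition~\ref{prop:models} and Bott periodicity.
\end{proof}

\end{document}
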